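\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rh}{\mathrm{Rel}^{(h)}}
\newcommand{\Rv}{\mathrm{Rel}^{(v)}}
\newcommand{\holx}{\mathrm{hol}_{\mathrm{x}}}
\newcommand{\holy}{\mathrm{hol}_{\mathrm{y}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{The four rel rays of the Arnoux-Yoccoz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Four rel rays leave the Arnoux-Yoccoz surface of genus $g\geq 3$ in the invariant directions of its pseudo-Anosov map. Hooper and Weiss showed that one of them diverges and consists of completely periodic surfaces, and that all four do so in genus three. They asked what happens in higher genus. We prove that all four rays diverge in every genus, and find the rate. Complete periodicity does not extend: for every $g\geq 4$, each of the three remaining rays contains surfaces with a minimal component. The obstruction is that no product of three conjugates of the dilatation is then a root of unity.
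\end{abstract}

\maketitle

\section{Introduction}

Gluing Euclidean polygons along their edges by translations produces a translation surface, and the surfaces with prescribed cone angles form a stratum. On a surface $x$ with two singularities, one singularity can be slid with respect to the other without changing the holonomy of any closed curve. Sliding it horizontally gives the \emph{real-rel trajectory} $\Rh_s x$, and sliding it vertically gives the \emph{imaginary-rel trajectory} $\Rv_s x$. A ray in such a trajectory is \emph{divergent} if it is defined for all time and eventually leaves every compact subset of the stratum.

This paper concerns the Arnoux-Yoccoz surface $x_0$ of genus $g\geq3$ \cite{AY}. It belongs to $\HH=\HH(g-1,g-1)$, and it has a pseudo-Anosov automorphism preserving the horizontal and vertical directions. The dilatation is $\alpha^{-1}$, where $\alpha>0$ solves $\alpha+\dots+\alpha^g=1$. The two rel trajectories through $x_0$ make up four rays.

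Hooper and Weiss \cite[Theorem 1.1]{HW} proved that the ray $\{\Rv_sx_0:s>0\}$ diverges, and that all of its surfaces decompose into horizontal cylinders. In genus three, extra symmetries of $x_0$ carry this ray to the other three \cite[Corollary 1.2]{HW}. For $g\geq4$ they left the other three rays as an open problem \cite[Remark 1.3]{HW}. Their experiments in genus four suggested that the negative imaginary-rel ray diverges without being periodic throughout. We decide both divergence and periodicity for every ray in every genus.

\begin{thm}\label{thm: divergence}
For every $g\geq3$, the real-rel and imaginary-rel trajectories of $x_0$ diverge in both directions. More precisely, there is $C=C(g)$ such that for every $s\neq0$, the surface $\Rv_sx_0$ has a horizontal cylinder, and the surface $\Rh_sx_0$ has a vertical cylinder, of circumference at most $C/|s|$. For $|s|\geq1$, the shortest saddle connection on either surface has length between $1/(C|s|)$ and $C/|s|$.
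\end{thm}

Call a surface on an imaginary-rel ray \emph{periodic} if it decomposes into horizontal cylinders, and call a surface on a real-rel ray \emph{periodic} if it decomposes into vertical cylinders. Our rays do not include $x_0$.

\begin{thm}\label{thm: not periodic}
For every $g\geq4$, each of the rays
\[
\{\Rv_sx_0:s<0\},\qquad \{\Rh_sx_0:s>0\},\qquad \{\Rh_sx_0:s<0\}
\]
contains surfaces which are not periodic, with $|s|$ arbitrarily small and arbitrarily large.
\end{thm}

Together with \cite{HW}, this shows that one of the four rays is periodic throughout if and only if $g=3$ or it is the positive imaginary-rel ray. On the surfaces of Theorem \ref{thm: not periodic}, a cylinder and a minimal component coexist.

Two-sided divergence also holds for continuous families of surfaces. The next statement covers, for example, the suspension of the Arnoux-Yoccoz interval exchange by $g$ horizontal cylinders of arbitrary heights (see \S\ref{sec: other}).

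\begin{thm}\label{thm: families}
Let $g\geq3$, and let $y$ be a marked surface in $\HH$ with the same vertical measured foliation as $x_0$. Suppose that every absolute integral homology class with zero vertical holonomy on $x_0$ has zero vertical holonomy on $y$. Then for all large $|s|$, the surface $\Rv_sy$ has a horizontal cylinder of circumference $O(1/|s|)$. In particular the imaginary-rel trajectory of $y$ diverges in both directions. The same holds for real-rel, with horizontal and vertical interchanged.
\end{thm}

\begin{remark}
The cylinders in Theorem \ref{thm: divergence} are explicit. The proof of Theorem \ref{thm: not periodic} is indirect, and we do not determine the exact set of periodic parameters.
\end{remark}

\subsection{Related ideas and works}

\subsubsection{Lines of interval exchanges}
Cut $\R/\Z=[0,1)$ into consecutive intervals $J_1,\dots,J_g$ of lengths $\alpha,\dots,\alpha^g$, with midpoints $m_k$. For $|r|<\alpha^g/2$ and $X\in J_k$ put
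\begin{equation}\label{eq: Tr}
T_r(X)=\begin{cases}
X+\frac{1+\alpha^k}{2} & \text{if } X<m_k+r,\\[2pt]
X+\frac{1-\alpha^k}{2} & \text{if } X\geq m_k+r,
\end{cases}\pmod 1 .
\end{equation}
This is a line segment of interval exchanges. Its midpoint $T_0$ is the Arnoux-Yoccoz map, which is self-similar and uniquely ergodic.

\begin{cor}\label{cor: IET}
For every $g\geq3$ and $0<|r|<\alpha^g/2$, the map $T_r$ has an interval of periodic points. Thus $T_0$ is the only minimal map on the segment. If $g\geq4$, there are arbitrarily small $r$ of either sign for which $T_r$ is not periodic.
\end{cor}

In genus three every small perturbation $T_r$ is periodic \cite[Corollary 1.6]{HW}. That case is closely tied to Dynnikov's work on Novikov's problem (see \cite{DHS}), and to triangle tiling billiards \cite{PR}. Dynnikov and Skripchenko \cite{DS} study the instability of minimality under integral linear restrictions in general. McMullen \cite{M2} studies the bifurcations of measured foliations along rel lines.

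\subsubsection{Rel trajectories and rel leaves}
Hooper and Weiss also proved that the whole rel leaf of $x_0$ is dense in the fixed-area locus of its stratum component. For other results on dense leaves see \cite{CDF,W1,W3}. Real-rel flows have dense orbits \cite{W2}, and their ergodic theory is developed in \cite{CW}. Ospina \cite{O1,O2} constructed non-recurrent trajectories and exotic orbit closures in genus two. As far as we know, the three rays in Theorem \ref{thm: not periodic} have not been analyzed before for any $g\geq4$.

\subsubsection{Handlebodies and nilpotent quotients}
If a whole ray is periodic, its closed leaves are meridians of a handlebody preserved by the pseudo-Anosov map. This resembles the relation between limits of meridians and extension of maps found by Biringer, Johnson and Minsky \cite{BJM}. We rule it out with a two-step nilpotent invariant, in the spirit of the Johnson homomorphism \cite{J}. Such invariants are used to obstruct extension over handlebodies in \cite{Jo}. We give a direct argument and do not need the results of these papers.

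\subsection{Outline of paper and proofs}
The pseudo-Anosov map rescales the parameter on each ray by $\alpha^{\pm1}$. For divergence it is therefore enough to find a closed leaf of bounded length at every parameter of one fundamental domain.
\begin{itemize}
\item In \S\ref{sec: basics} we recall the slit construction and a presentation of one surface on the positive imaginary-rel ray.
\item In \S\ref{sec: imaginary} we lengthen the slits past $x_0$, and find a closed horizontal leaf which survives through a full fundamental domain.
\item In \S\ref{sec: real} we compute the horizontal separatrices of $x_0$ up to length $1/2$. The jumps of a vertical leaf across the corresponding slits telescope. This gives a closed vertical leaf, whose shape depends on the parity of $g$, and proves Theorem \ref{thm: divergence}.
\item In \S\ref{sec: obstruction} we show that when $g\geq4$, the closed leaves of a periodic ray are killed by certain representations into the Heisenberg group. The leaves found earlier are not, and this proves Theorem \ref{thm: not periodic}.
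\item In \S\ref{sec: other} we deduce Theorem \ref{thm: families} by renormalization.
\end{itemize}

\section{Basics}\label{sec: basics}

\subsection{Real-rel and imaginary-rel}
We use the conventions of \cite[\S2]{HW}. The singularities of a surface in $\HH$ are labeled $\bullet$ and $\circ$, and each has cone angle $2\pi g$. The deformations $\Rh_r$ and $\Rv_s$ preserve the holonomy $(\holx,\holy)$ of closed curves. They add $(r,0)$ and $(0,s)$, respectively, to the holonomy of a path from $\bullet$ to $\circ$. We transport markings along rel trajectories, so that all surfaces on them are marked by one topological surface $(S,\Sigma)$.

Let $f$ be an affine automorphism of $y\in\HH$ with derivative $\mathrm{diag}(a,b)$. Put $\epsilon=1$ if $f$ fixes the singularities, and $\epsilon=-1$ if it exchanges them. Then the mapping class of $f$ is realized by affine homeomorphisms with the same derivative,
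\begin{equation}\label{eq: commutation}
\Rh_ry\longrightarrow\Rh_{\epsilon ar}y,\qquad
\Rv_sy\longrightarrow\Rv_{\epsilon bs}y .
\end{equation}
Indeed, applying the matrix and changing the marking by $f$ is linear in period coordinates, fixes $y$, and multiplies the two rel vector fields by $\epsilon a$ and $\epsilon b$.

\subsection{The slit construction}\label{subsec: slits}
The following description of rel is taken from \cite{M1} and \cite[\S3.3]{HW}. To move a singularity $\xi$ a distance $u$ in a given direction, cut along the $g$ segments of length $u$ leaving $\xi$ in that direction. We assume that these \emph{slits} meet no further singularity. They divide a neighborhood of $\xi$ into $g$ sectors. For each sector, glue together the two slit sides which bound it, forming a \emph{seam}. The point $\xi$ becomes $g$ regular points, and the tips of the slits become the new singularity.

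A closed curve on the new surface which crosses a seam can be pushed back along the seam, past its regular endpoint. Doing this at every crossing makes the curve disjoint from the seams. Hence the free homotopy class of the curve in the closed surface $S$ is represented on the old surface as follows:
\begin{equation}\label{eq: detour}
\begin{gathered}
\text{replace each jump between two slits by the path which runs}\\
\text{back along the first slit to $\xi$, and out along the second.}
\end{gathered}
\end{equation}

\subsection{The Arnoux-Yoccoz surface}
Fix $g\geq3$ and put $\lambda=\alpha^{-1}$. The equation defining $\alpha$ gives
\begin{equation}\label{eq: alpha}
2\alpha-1=\alpha^{g+1}>0,\qquad \alpha+\alpha^2<1 .
\end{equation}
Put $a_k=\alpha+\dots+\alpha^{k-1}$ and $b_k=a_k/2$ for $1\leq k\leq g+1$. Then
\[
J_k=[a_k,a_{k+1}),\quad m_k=b_k+b_{k+1},\quad b_1=0,\quad b_2=\tfrac\alpha2,\quad b_{g+1}=\tfrac12 .
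\]
Let $M$ be the involution which rotates each $J_k$, viewed as a circle, by half its length. The map $T=T_0$ of \eqref{eq: Tr} is $T(X)=M(X)+\frac12$. Define also
\[
B=\frac{\alpha}{1-\alpha},\qquad e_k=B\alpha^{g+1-k},\qquad
H_k=B-e_k=\alpha+\dots+\alpha^{g+1-k},
\]
so that $1=H_1>\dots>H_g=\alpha$.

Let $q$ be the surface made from the rectangles $R_k=\overline{J_k}\times[0,H_k]$, $1\leq k\leq g$, by the following gluings. The vertical sides of $R_k$ are glued to each other, giving a horizontal cylinder $C_k$. The point with abscissa $X$ on a top edge is glued to $(T(X),0)$. The bottom corners of the rectangles form $\bullet$, and the midpoints of their top edges form $\circ$. This is the surface called $q_\alpha$ in \cite[\S3.3]{HW}.

\begin{thm}[\cite{AY}; {\cite[Theorems 3.7, 4.3 and Corollary 4.2]{HW}}]\label{thm: known}
\leavevmode
\begin{enumerate}
\item The number $\lambda$ is a Pisot number of degree $g$.
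\item The surface $q$ has no vertical saddle connections, and $x_0=\Rv_{-B}q$.
\item The surface $x_0$ has an affine automorphism $\varphi$ which fixes both singularities and has derivative $A=\mathrm{diag}(\lambda,\alpha)$.
\item For $t>0$ the surface $x_t=\Rv_tx_0$ decomposes into horizontal cylinders. Their circumferences are at most $1$ when $\alpha B\leq t\leq B$.
\end{enumerate}
\end{thm}

By (3), $x_0$ has no horizontal or vertical saddle connections. Thus both of its rel trajectories are defined for all time.

\subsection{An involution}\label{subsec: involution}
The Arnoux-Yoccoz surfaces have a well-known orientation-reversing symmetry; see \cite{AY,Bo}. On $q$ it is
\[
\iota(X,Y)=(M(X),H_k-Y)\qquad (X\in J_k).
\]
This respects the gluings, and acts on the bottom edges by $X\mapsto X+\frac12$. So $\iota$ is an affine involution without fixed points. It has derivative $\mathrm{diag}(1,-1)$ and exchanges the singularities. By \eqref{eq: commutation}, its mapping class is realized by an affine automorphism of every $x_t$. Applying \eqref{eq: commutation} at $x_0$, we see that $\Rh_{-r}x_0$ is a mirror image of $\Rh_rx_0$. Therefore we need to study only one of the two real-rel rays.

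\section{The negative imaginary-rel ray}\label{sec: imaginary}

\subsection{A presentation of the surfaces}\label{subsec: presentation}
Let
\[
0\leq\delta\leq\delta_1=1-e_g=\frac{1-\alpha-\alpha^2}{1-\alpha},
\qquad u=B+\delta,\qquad E_k=e_k+\delta .
\]
We obtain $x_{-\delta}$ from $q$ by moving $\bullet$ upward a distance $u$. Let $\sigma_k$ be the slit which begins along the vertical side of $C_k$. After a length $H_k$ it arrives at $(p_k,0)$, where $p_k=T(a_k)$. Explicitly,
\[
p_1=b_2+\tfrac12,\qquad p_k=b_k+b_{k+1}-\tfrac12\quad(2\leq k\leq g).
\]
By \eqref{eq: alpha} we have $0<p_2<\dots<p_g=b_g<\frac12<\alpha<p_1<a_3$. Moreover $E_g\leq1=H_1$ and $E_1\leq e_1+1-e_g=H_g<H_2$. So the rest of $\sigma_k$ is the segment $\{p_k\}\times[0,E_k]$. It lies in $R_1$ if $k\geq2$, and in $R_2$ if $k=1$.

The \emph{depth} of a point of a slit is its distance from the tip. The point of $\sigma_k$ at depth $d$ is $(p_k,E_k-d)$ if $d\leq E_k$. It is on the side of $C_k$, at height $u-d$, if $d\geq E_k$.

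The bottom right corner of $R_k$ and the bottom left corner of $R_{k+1}$ belong to the same sector at $\bullet$, with indices taken modulo $g$. Hence on $x_{-\delta}$,
\begin{equation}\label{eq: horizontal rule}
\begin{gathered}
\text{a leaf moving rightward which meets $\sigma_k$}\\
\text{continues from $\sigma_{k+1}$ at the same depth.}
\end{gathered}
\end{equation}
For $\delta=0$ this is a presentation of $x_0$ by steps and slits, as in \cite{Bo}.

\subsection{A closed horizontal leaf}

\begin{prop}\label{prop: horizontal}
For $\alpha\delta_1<\delta\leq\delta_1$, the surface $x_{-\delta}$ has a horizontal cylinder of circumference $\alpha+\dots+\alpha^{g-2}$.
\end{prop}

\begin{proof}
Put
\[
Y_0=\tfrac12(u-e_g+e_{g-1}),\qquad Y_1=u-Y_0,\qquad z=E_{g-1}-Y_0=E_g-Y_1 .
\]
Then
\begin{align*}
2z&=\delta-B(1-\alpha-\alpha^2)=\delta-\alpha\delta_1>0,\\
2(Y_0-E_{g-2})&=B(1-\alpha+\alpha^2-2\alpha^3)-\delta
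\geq\frac{(2\alpha-1)(1-\alpha^3)}{1-\alpha}>0 .
\end{align*}
So $E_1\leq E_{g-2}<Y_0<E_{g-1}$ and $Y_0<Y_1<E_g\leq1$. Start on the left side of $R_1$ at height $Y_0$, and move rightward using \eqref{eq: horizontal rule}.
\begin{enumerate}
\item The leaf passes above the tips of $\sigma_2,\dots,\sigma_{g-2}$, and meets $\sigma_{g-1}$ at depth $z$. It continues from $\sigma_g$ at the point $(p_g,Y_1)$.
\item It reaches the right side of $R_1$, where it meets $\sigma_1$ at depth $Y_0$. Since $Y_0>E_k$ for $k\leq g-2$, it crosses $R_2,\dots,R_{g-2}$ at height $Y_1$. In $R_2$ it passes above the tip of $\sigma_1$. It then leaves $\sigma_{g-1}$ at depth $Y_0$, that is, at the point $(p_{g-1},z)$.
\item It meets $\sigma_g$ at depth $Y_1$. Since $Y_1>E_1$, it continues from the left side of $R_1$ at height $u-Y_1=Y_0$.
\end{enumerate}
For $g=3$ the lists indexed by $2,\dots,g-2$ are empty. The leaf has closed up without meeting a singularity. It has covered the width of each of $R_1,\dots,R_{g-2}$ once.
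\end{proof}

\section{The real-rel rays}\label{sec: real}

In this section we present $x_0$ as in \S\ref{subsec: presentation}, with $\delta=0$.

\subsection{Horizontal separatrices}
Let $\rho_k(\ell)$, $\ell\geq0$, be the rightward separatrix from $\circ$ which starts along the top edge of $R_k$, parameterized by length. For $1\leq k\leq g+2$ put
\[
h_k=\frac{\alpha e_k}{1+\alpha},\qquad\text{so that}\qquad h_k+h_{k+1}=e_k .
\]
The sequence $h_k$ is increasing. From \eqref{eq: alpha} we get
\begin{equation}\label{eq: heights}
e_1<\alpha^2=h_{g+1}-h_{g-1}<h_{g+1}<\alpha,\qquad
e_{g-1}<\alpha=h_{g+2}-h_g .
\end{equation}
Define intervals $I_n$ and functions $\xi_n$ by the following table.
\[
\begin{array}{c|c|c}
n & I_n & \xi_n(c)\\ \hline
1 & (0,b_2) & c+\frac12\\[2pt]
2\leq n\leq g & (b_{n-1},b_{n+1}) & c+b_n-\frac12\\[2pt]
g+1 & (b_g,\infty) & c\\[2pt]
g+2 & (\frac12,\infty) & c-\frac12
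\end{array}
\]
The intervals $I_n$ with $n$ of a fixed parity partition $(0,\infty)$, up to endpoints.

\begin{lem}\label{lem: separatrices}
Let $0<\ell<\frac12$, and suppose that $c=b_k+\ell$ lies in $I_n$ with $n\equiv k \pmod 2$. Then
\[
\rho_k(\ell)=\big(\xi_n(c),\,h_n-h_k\big).
\]
\end{lem}

\begin{proof}
We use induction on $n=k,k+2,\dots$. The right half of the top edge of $R_k$ is glued to the bottom segment from $a_k+\frac12$ to $p_k$, taken modulo $1$. This gives the case $n=k$.

Suppose the formula holds for some $n\leq g$. When $c$ reaches $b_{n+1}$, the separatrix meets $\sigma_n$ at $(p_n,h_n-h_k)$. The depth of this point is $h_{n+1}+h_k$.

If $n<g$, this depth is less than $e_{n+1}$. So the separatrix continues from $(p_{n+1},h_{n+2}-h_k)$, and $p_{n+1}=\xi_{n+2}(b_{n+1})$. If $n+2\leq g$, it runs unobstructed to the abscissa $p_{n+2}$, as required. If $n=g-1$, its height lies strictly between $e_1$ and $\alpha$ by \eqref{eq: heights}. It therefore passes above the tip of $\sigma_1$, and goes from each rectangle to the next without changing height. This gives the formula for $g+1$, because $c<1$.

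If $n=g$, the depth exceeds $e_1$. So the separatrix continues from the left side of $R_1$, at height
\[
B-h_{g+1}-h_k=h_{g+2}-h_k\geq\alpha>e_{g-1}.
\]
It passes above the tips of $\sigma_2,\dots,\sigma_{g-1}$. It does not reach $\sigma_g$, because $c-\frac12<b_k\leq p_g$. This gives the formula for $g+2$.
\end{proof}

\subsection{The vertical flow}
Fix $0<r<\frac12$, and form $\Rh_rx_0$ by slitting along the segments $\rho_k([0,r])$. The left half of the top edge of $R_k$ is glued to a bottom segment ending at $a_{k+1}+\frac12$, where $\rho_{k+1}$ begins. So the lower side of $\rho_k$ and the upper side of $\rho_{k+1}$ bound the same sector at $\circ$. Hence, for $0<\ell<r$,
\begin{equation}\label{eq: vertical rule}
\text{a leaf moving upward which meets $\rho_k(\ell)$ continues from $\rho_{k+1}(\ell)$.}
\end{equation}

For $c\in I_n$, define the \emph{stack} $(n,c)$ to be the set of points $\rho_k(c-b_k)$ with $1\leq k\leq g$, $k\equiv n \pmod 2$ and $0<c-b_k<r$. By Lemma \ref{lem: separatrices} these points have the common abscissa $\xi_n(c)$, and a smaller $k$ gives a higher point. Here, as in the lemma, a slit point on a top edge is recorded as a point of height $0$. The nonempty stacks are located as follows.
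\begin{equation}\label{eq: stacks}
\begin{array}{c|c|c}
n & \text{abscissa in} & \text{heights}\\ \hline
1 & (\frac12,p_1) & 0\\
2 & (0,p_2) & 0\\
3\leq n\leq g & (p_{n-1},p_n) & <\alpha\\
g+1 & (p_g,\,b_{g-1}+r) & >0\\
g+2 & (0,p_g) & \geq\alpha
\end{array}
\end{equation}
In particular, different stacks never interlace. There is no slit above a stack with $n\geq g+1$. There is no slit below a stack with $n\leq g$, or below a stack with $n=g+1$ and $c<\frac12$.

For a leaf which arrives from below at a top edge at abscissa $X$, let $P(X)$ be the abscissa of its next such arrival. We ignore finitely many values of $X$, for which the leaf meets a singularity or a slit $\sigma_k$ on the way, or for which equality occurs in one of the inequalities below.

\begin{lem}\label{lem: telescoping}
Let $X<m_g$, and let $i$ be the least index with $X<m_i+r$. If $X-b_i>\frac12$, then
\[
P(X)=\begin{cases}
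X-b_i & \text{if } i\equiv g\pmod 2,\\
X-b_i-\frac12 & \text{otherwise,}
\end{cases}
\]
and the return time is at most $g$.
\end{lem}

\begin{proof}
The hypothesis gives $X>m_i$. So $m_k<X<m_{k+1}$ for some $k$ with $i\leq k\leq g-1$. Put $c=X-b_{k+1}\in(b_k,b_{k+2})$. By \eqref{eq: Tr}, $T(X)=\xi_k(c)$ if $X<a_{k+1}$, and $T(X)=\xi_{k+2}(c)$ if $X>a_{k+1}$. In either case the lowest point of the corresponding stack is
\[
\rho_k(c-b_k)=\rho_k(X-m_k).
\]
Since $c<\frac12$, no slit lies below this point. So it is the first slit point met by the leaf.

Suppose the leaf meets $\rho_j(X-m_j)$, where $i\leq j\leq k$. By \eqref{eq: vertical rule} it continues from $\rho_{j+1}(X-m_j)$. This point is in a stack with parameter
\[
b_{j+1}+X-m_j=X-b_j .
\]
If $j>i$, the next point of that stack is $\rho_{j-1}(X-b_j-b_{j-1})=\rho_{j-1}(X-m_{j-1})$. The leaf meets it, and the argument repeats with $j-1$ in place of $j$.

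If $j=i$, the minimality of $i$ shows that the leaf continues from the top of its stack. The parameter of this stack is $X-b_i>\frac12$. So its index $n$ is whichever of $g+1$, $g+2$ has the parity of $i+1$. No slit lies above it, and hence $P(X)=\xi_n(X-b_i)$. The leaf has traversed at most $g$ vertical segments, each of length at most $1$.
\end{proof}

\begin{prop}\label{prop: vertical}
For $\frac{1-\alpha}{2}<r<\frac12$, the surface $\Rh_rx_0$ has a vertical cylinder of circumference at most $2g+1$.
\end{prop}

\begin{proof}
Choose $Z$, outside a finite exceptional set, with
\begin{equation}\label{eq: Z}
\max\big(\tfrac12,\ r+b_{g-1}-b_2\big)<Z<\min\big(b_2+r,\ m_g-b_2\big).
\end{equation}
This is possible because
\[
\tfrac12<b_2+r,\qquad b_2<b_g,\qquad b_{g-1}<\tfrac12<2b_2,\qquad r+b_{g-1}<m_g .
\]
Since $m_1=b_2$, Lemma \ref{lem: telescoping} applies to $Z$ with $i=1$. If $g$ is odd it gives $P(Z)=Z$, and we are done.

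If $g$ is even it gives $P(Z)=Z-\frac12$. This lies in $(0,m_1)$, so $T(Z-\frac12)=Z+b_2$. By \eqref{eq: Z}, the number $Z+b_2$ exceeds both $p_1$ and $b_{g-1}+r$. By \eqref{eq: stacks} there is no slit at this abscissa, so $P(Z-\frac12)=Z+b_2$. Finally, $Z+b_2<m_g$ and
\[
m_1+r\leq b_{g-1}+r<Z+b_2<2b_2+r<m_2+r .
\]
Thus Lemma \ref{lem: telescoping} applies to $Z+b_2$ with $i=2$, and gives $P(Z+b_2)=Z$. The three return times add up to at most $2g+1$.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{thm: divergence}]
Each of the intervals
\[
[\alpha B,B],\qquad(\alpha\delta_1,\delta_1],\qquad\big(\tfrac{1-\alpha}2,\tfrac12\big)
\]
contains a fundamental domain for multiplication by $\alpha$ on $(0,\infty)$. By Theorem \ref{thm: known}(4), Propositions \ref{prop: horizontal} and \ref{prop: vertical}, and \S\ref{subsec: involution}, each of the four rays therefore has a bounded fundamental domain of parameters $s_0$ at which there is a cylinder in the required direction, of circumference at most $2g+1$. By \eqref{eq: commutation},
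\[
\Rv_{\lambda^ns_0}x_0=A^{-n}\Rv_{s_0}x_0,\qquad
\Rh_{\lambda^ns_0}x_0=A^{n}\Rh_{s_0}x_0\qquad(n\in\Z).
\]
In both cases the circumference at $s=\lambda^ns_0$ is multiplied by $\alpha^n=|s_0|/|s|$. This gives the cylinders. Their boundaries contain saddle connections of length $O(1/|s|)$, so all four rays diverge.

For the lower bound, the surfaces with $\alpha\leq|s_0|\leq1$ form a compact set. The lengths of their saddle connections are therefore bounded below. For $n\geq0$, the matrices $A^{\pm n}$ multiply lengths by at least $\alpha^n$.
\end{proof}

\section{An obstruction to complete periodicity}\label{sec: obstruction}

Let $\Pi$ be the fundamental group of the closed surface $S$, and let $V=H_1(S;\Q)$. We fix an automorphism $\varphi_*$ of $\Pi$ representing $\varphi$, and use the same symbol for the action on homology. Given one of the four rays, let $\theta:V\to\R$ be $\holx$ if the ray is real, and $\holy$ if it is imaginary. The map $\theta$ is constant along the ray. Put $L=\ker\theta$. By a \emph{closed leaf of the ray} we mean a core curve of a cylinder on one of its surfaces, vertical in the real case and horizontal in the imaginary case.

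\subsection{Eigenvalues}
Let $\lambda=\lambda_1,\lambda_2,\dots,\lambda_g$ be the conjugates of $\lambda$. Since $\lambda$ is a Pisot unit and $g\geq3$,
\begin{equation}\label{eq: Pisot}
|\lambda_2\cdots\lambda_g|=\lambda^{-1},\qquad
\lambda^{-1}<|\lambda_i|<1\quad(i\geq2).
\end{equation}
In particular $\lambda$ and $\lambda^{-1}$ are not conjugate. Both are eigenvalues of $\varphi_*$ on $V$, because $\holx\circ\varphi_*=\lambda\,\holx$ and $\holy\circ\varphi_*=\lambda^{-1}\holy$. So the characteristic polynomial of $\varphi_*$ is the product of their two minimal polynomials. It follows that $\dim L=g$. Moreover, the eigenvalues of $\varphi_*$ are the $\lambda_i^{\pm1}$ on $V/L$, and the $\lambda_i^{\mp1}$ on $L$, with the upper sign for real rays.

\begin{lem}\label{lem: resonance}
If $g\geq4$ and $j\neq k$, then $\lambda_i\lambda_j\lambda_k$ is not a root of unity for any $i$.
\end{lem}

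\begin{proof}
Suppose it is. After applying a Galois automorphism we may assume $i=1$. Then $|\lambda_j\lambda_k|=\lambda^{-1}$. If $j$ or $k$ equals $1$, then $|\lambda_j\lambda_k|>1$ by \eqref{eq: Pisot}. Otherwise $|\lambda_j\lambda_k|>|\lambda_2\cdots\lambda_g|=\lambda^{-1}$, because the latter product has at least three factors. Both cases are contradictory.
\end{proof}

This is the only place where we need $g\geq4$. In genus three, $\lambda_1\lambda_2\lambda_3=1$.

\subsection{Periodic rays}

\begin{lem}\label{lem: handlebody}
Suppose every surface on a ray is periodic. Then the normal subgroup $N\subset\Pi$ generated by the core curves of the cylinder decomposition is the same for all surfaces on the ray. It is $\varphi_*$-invariant, its image in $V$ spans $L$, and $\Pi/N$ is free of rank $g$. Moreover
\begin{equation}\label{eq: Hopf}
N\cap[\Pi,\Pi]=[N,\Pi].
\end{equation}
\end{lem}

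\begin{proof}
Let $N_s$ be the subgroup defined at the parameter $s$. Cut $S$ along one core curve from each cylinder, and let $\Gamma$ be the dual graph. Each piece deformation retracts onto a union of saddle connections parallel to the core curves. So $\theta$ vanishes on the homology of each piece, and factors through $H_1(\Gamma;\Q)$. Hence $\Gamma$ has first Betti number at least $\dim V/L=g$.

The genus of $S$ is this Betti number plus the sum of the genera of the pieces. So the Betti number is $g$ and the pieces are planar. By van Kampen's theorem, $\Pi/N_s=\pi_1(\Gamma)$ is free of rank $g$. Comparing dimensions shows that the image of $N_s$ spans $L$.

Short slits miss the core curves, so $N_s\subset N_{s'}$ for $s'$ near $s$. A surjection between free groups of the same finite rank is injective, so $N_s=N_{s'}$. Thus $N_s$ is constant along the ray. By \eqref{eq: commutation}, $\varphi_*N_s=N_{\lambda^{\pm1}s}$, which gives the invariance.

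Since $\Pi/N$ is free, the map $\Pi\to\Pi/N$ splits. So $\Pi/[N,\Pi]$ is the direct product of the abelian group $N/[N,\Pi]$ with $\Pi/N$. This gives \eqref{eq: Hopf}.
\end{proof}

Let $\mathrm{Heis}$ denote the group of real upper triangular unipotent $3\times3$ matrices.

\begin{prop}\label{prop: obstruction}
Let $g\geq4$, and suppose every surface on a ray is periodic. Let $\psi:\Pi\to G$ be a homomorphism of groups such that:
\begin{enumerate}
\item $\psi$ induces a surjection $V\to H_1(G;\Q)$ with kernel $L$;
\item $\psi\circ\varphi_*^m=\Phi\circ\psi$ for some $m\geq1$ and some automorphism $\Phi$ of $G$.
\end{enumerate}
Then $\chi(\psi(\gamma))=1$ for every closed leaf $\gamma$ of the ray and every homomorphism $\chi:G\to\mathrm{Heis}$.
\end{prop}

\begin{proof}
Put $G_2=[G,G]$, $G_3=[G,G_2]$ and $W=(G_2/G_3)\otimes\Q$. Taking commutators gives an equivariant surjection $\bigwedge^2(V/L)\to W$. So the eigenvalues of $\Phi$ on $W$ are among the numbers $(\lambda_j\lambda_k)^{\pm m}$ with $j\neq k$.

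Let $N$ be as in Lemma \ref{lem: handlebody}, and put $N'=N\cap\psi^{-1}(G_2)$. Then $\psi$ induces a homomorphism $\kappa:N'\to W$. It vanishes on $[N,\Pi]$, because $N$ maps to zero in $V/L$. By \eqref{eq: Hopf}, $\kappa$ factors through the image of $N'$ in $H_1(S;\Z)$. It therefore extends to a linear map on the rational span of that image, which is a $\varphi_*^m$-invariant subspace of $L$.

This linear map intertwines $\varphi_*^m$ and $\Phi$. The eigenvalues on its domain are among the $\lambda_i^{\mp m}$. By Lemma \ref{lem: resonance}, none of them occurs on $W$. Hence $\kappa=0$.

A closed leaf $\gamma$ belongs to $N$, and by (1) a positive power of it belongs to $N'$. As $\kappa=0$, a positive power of $\psi(\gamma)$ lies in $G_3$. Now $\chi$ kills $G_3$, and $\mathrm{Heis}$ is torsion-free.
\end{proof}

\subsection{The horizontal leaf}\label{subsec: word horizontal}
By Theorem \ref{thm: known}(4), Lemma \ref{lem: handlebody} applies to the positive imaginary-rel ray. Let $N^+$ be the resulting subgroup, and let $\psi:\Pi\to G=\Pi/N^+$ be the quotient map. The two imaginary-rel rays have the same $L$. So $\psi$ satisfies (1) and (2) for the negative ray.

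The dual graph of the horizontal cylinder decomposition of $q$ has $g$ edges and first Betti number $g$, so it has one vertex. Thus $G$ is free on generators $t_1,\dots,t_g$. The word of a curve on $q$ is read by recording $t_k^{\pm1}$ whenever the curve crosses, upward or downward, a core curve lying just below the top of $C_k$.

Let $\gamma$ be the leaf in Proposition \ref{prop: horizontal}, and transfer it to $q$ by \eqref{eq: detour}. Its horizontal segments contribute nothing. The path from $\bullet$ along $\sigma_k$ to the point at depth $d$ contributes $t_k$ if $d<E_k$, and nothing if $d>E_k$. So the three steps in the proof of that proposition contribute $t_{g-1}^{-1}t_g$, then $t_{g-1}$, then $t_g^{-1}$. Up to conjugacy,
\begin{equation}\label{eq: commutator}
\psi(\gamma)=t_{g-1}^{-1}\,t_g\,t_{g-1}\,t_g^{-1}.
\end{equation}
This has nontrivial image under any homomorphism $G\to\mathrm{Heis}$ sending $t_{g-1}$ and $t_g$ to non-commuting elements.

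\subsection{The vertical leaf}\label{subsec: word vertical}
For the positive real-rel ray we take $G=\pi_1(q/\iota)$, and let $\psi$ be induced by the double covering $q\to q/\iota$.

We first present $G$. In $R_k$, let $U_k$ be the segment from the bottom left corner to the midpoint of the top edge. Let $D_k$ be the segment from that midpoint to the bottom right corner. Then $\iota(U_k)=D_k$, so both project to one loop $d_k$, based at the image of the singularities. The quotient $q/\iota$ is made of the $g$ triangles with sides $U_k$, $D_k$, $J_k\times\{0\}$, with the bottom edges identified by $X\sim X+\frac12$.

Let $f_1$ be the image of the bottom segment $[0,\alpha-\frac12]$, and let $f_k$ be the image of $J_k\times\{0\}$ for $k\geq2$. The bottom segment $[0,\frac12]$ projects to $d_0=f_1\cdots f_g$. The triangles give the relations $d_1^2=d_0f_1$, and $d_k^2=f_k$ for $k\geq2$. Therefore
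\begin{equation}\label{eq: presentation}
G=\big\langle d_0,d_1,\dots,d_g\ \big|\ d_0^2=d_1^2d_2^2\cdots d_g^2\big\rangle .
\end{equation}

\begin{lem}\label{lem: hypotheses}
The homomorphism $\psi$ satisfies (1) and (2) of Proposition \ref{prop: obstruction} for the positive real-rel ray.
\end{lem}

\begin{proof}
The map $V\to H_1(G;\Q)$ is onto, and its kernel is the $(-1)$-eigenspace of $\iota_*$. By \eqref{eq: presentation} this kernel has dimension $g$. It is contained in $L$, because $\holx\circ\iota_*=\holx$. So it equals $L$.

The affine automorphisms of $x_0$ with derivative $\mathrm{diag}(1,\pm1)$ form a finite group, which is normalized by $\varphi$. By \S\ref{subsec: involution}, one of them represents $\iota$. So some power $\varphi^m$ commutes with $\iota$ in $\mathrm{Out}(\Pi)$. The group $\Pi$ has trivial center, and $\iota$ is nontrivial in $\mathrm{Out}(\Pi)$. Hence the conjugation action of $G$ on its subgroup $\Pi$ identifies $G$ with the preimage of $\{1,\iota\}$ in $\mathrm{Aut}(\Pi)$. Conjugation by $\varphi_*^m$ preserves this preimage, and is the required $\Phi$.
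\end{proof}

\begin{lem}\label{lem: word}
Let $\gamma$ be the leaf in Proposition \ref{prop: vertical} for $r=\frac14$. Up to conjugacy,
\[
\psi(\gamma)=\begin{cases}
d_2\cdots d_g\,d_0^{-1}d_1 & \text{if $g$ is odd},\\
(d_2\cdots d_g)(d_1^{-1}d_0^{-1}d_1^2d_2)(d_3\cdots d_g\,d_0^{-1}d_1) & \text{if $g$ is even}.
\end{cases}
\]
There is a homomorphism $\chi:G\to\mathrm{Heis}$ with $\chi(\psi(\gamma))\neq1$.
\end{lem}

\begin{proof}
We have $\frac{1-\alpha}2<r<\frac\alpha2$. So \eqref{eq: Z} gives $m_1<Z<a_2$ and $m_2<Z+b_2<a_3$. Each use of Lemma \ref{lem: telescoping} therefore involves a single jump, made on a top edge. By \eqref{eq: detour}, $\gamma$ is represented on $x_0$ in terms of the following loops at $\circ$.
\begin{itemize}
\item For $k\in\{2,3\}$ with $k\not\equiv g \pmod 2$, the loop $\gamma_k$ follows $\rho_k$ to the abscissa $Z$ in $R_1$, rises to the top edge, and returns along it to $(m_1,1)$.
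\item For $g$ even, the loop $\gamma'$ follows $\rho_2$ until it has re-entered $R_1$ from the left and reached the abscissa $Z-\frac12$. It then rises to the top edge, crosses $R_2$ at the abscissa $Z+b_2$, and returns along the top edge of $R_2$ to $(m_2,H_2)$.
\end{itemize}
We have $\gamma\simeq\gamma_2$ for $g$ odd, and $\gamma\simeq\gamma'\gamma_3$ for $g$ even.

Now transfer these loops to $q$, applying \eqref{eq: detour} to the slits $\sigma_j$. The separatrix $\rho_k$ jumps from $\sigma_k$ to $\sigma_{k+1}$, then from $\sigma_{k+2}$ to $\sigma_{k+3}$, and so on. Its first segment, followed by the descent along $\sigma_k$, is homotopic to $D_k$. Its segment between $\sigma_j$ and $\sigma_{j+1}$ can be lowered to the bottom segment $[p_j,p_{j+1}]$. That bottom segment is the left half of the top edge of $R_j$, followed by the right half of the top edge of $R_{j+1}$. Together with the paths along $\sigma_j$ and $\sigma_{j+1}$, it gives $U_jD_{j+1}$.

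The last part of $\gamma_k$ ascends $\sigma_g$ and then stays in $R_1$. It is homotopic to $U_g$, which ends at $(\frac12,0)$, followed by a path in $R_1$ from $(\frac12,0)$ to $(m_1,1)$. The latter path projects to $d_0^{-1}d_1$. Hence
\[
\psi(\gamma_k)=d_k\cdots d_g\,d_0^{-1}d_1 .
\]

The loop $\gamma'$ begins with $D_2U_3\cdots D_g$. The remainder is homotopic to the side of $C_1$, followed by a path in $R_2$ from $(p_1,0)$ to $(m_2,H_2)$. The side of $C_1$ is homotopic to $D_1^{-1}$ followed by the bottom segment $[\frac12,p_1]$. So the remainder is homotopic to $D_1^{-1}$, then the bottom segment $[\frac12,\alpha]$, then $U_2$. This bottom segment projects to $f_1=d_0^{-1}d_1^2$. The formula for $\psi(\gamma)$ follows.

Finally, choose non-commuting $\mathbf a,\mathbf b\in\mathrm{Heis}$. The center of $\mathrm{Heis}$ is divisible and contains all commutators. So there is a central $\mathbf z\neq1$ with $(\mathbf{ab})^2=\mathbf a^2\mathbf b^2\mathbf z^2$. By \eqref{eq: presentation} we may define $\chi$ by
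\[
d_2\mapsto\mathbf a,\qquad d_3\mapsto\mathbf b,\qquad d_0\mapsto\mathbf{ab}\mathbf z^{-1},
\]
sending the other generators to $1$. The word above is sent to $\mathbf z$ if $g$ is odd, and to $\mathbf z^2$ if $g$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: not periodic}]
If the negative imaginary-rel ray were periodic throughout, Proposition \ref{prop: obstruction} would contradict \eqref{eq: commutator}. If the positive real-rel ray were periodic throughout, it would contradict Lemmas \ref{lem: hypotheses} and \ref{lem: word}. The negative real-rel ray is the mirror image of the positive one. By \eqref{eq: commutation}, the set of non-periodic parameters on each ray is invariant under multiplication by $\alpha^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: IET}]
For $0<r<\alpha^g/2$, the slits $\rho_k([0,r])$ are contained in the top edges. By \eqref{eq: vertical rule}, a point $X\in(m_k,m_k+r)$ has
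\[
P(X)=a_{k+1}+\tfrac12+X-m_k=X+\tfrac{1+\alpha^k}{2}\pmod 1,
\]
and $P=T$ elsewhere. So $P=T_r$. Every regular vertical leaf meets the top edges, and the assertions for $r>0$ follow from Theorems \ref{thm: divergence} and \ref{thm: not periodic}.

The map $T_r$ rotates each circle $J_k$ by $\alpha^k/2-r$, and then rotates $\R/\Z$ by $\frac12+r$. Replacing $r$ by $-r$ inverts both factors. So $T_{-r}$ is conjugate by a rotation to $T_r^{-1}$, which settles the case $r<0$.
\end{proof}

\section{Other suspensions}\label{sec: other}

We use the following consequence of \cite[Theorem 1.2]{MW}. On the set of marked translation surfaces with a given vertical measured foliation, the map $\holy$ is a homeomorphism onto its image in $H^1(S,\Sigma;\R)$.

\begin{proof}[Proof of Theorem \ref{thm: families}]
Stretching $y$ vertically rescales the imaginary-rel parameter and does not change horizontal circumferences. So we may assume that $y$ and $x_0$ have the same area. Let $y_n$ be $A^ny$, with its marking changed by $\varphi^{-n}$. The same operation fixes the marked surface $x_0$. Thus $y_n$ has the vertical measured foliation of $x_0$, and
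\[
\holy(y_n)=\lambda^{-n}\,\holy(y)\circ\varphi_*^{-n}.
\]
The eigenvalues of $\varphi_*^{-1}$ on $H_1(S,\Sigma;\R)$ are $1$ and the $\lambda_i^{\pm1}$. By \eqref{eq: Pisot}, $\lambda$ is simple and strictly largest in modulus. So $\holy(y_n)$ converges to a multiple of $\holy(x_0)$. Equality of areas shows that the multiple is $1$. Hence $y_n\to x_0$, and $\Rv_sy_n\to x_s$ uniformly for $\alpha\leq|s|\leq1$. All these surfaces are defined, since $y_n$ has no vertical saddle connections.

Let $\alpha\leq|s_0|\leq1$. By Theorem \ref{thm: divergence}, $x_{s_0}$ has a horizontal cylinder. This cylinder persists, with bounded circumference, on $\Rv_sy_n$ for $s$ near $s_0$ and $n$ large. The class of its core curve lies in the subspace $L\subset V$ on which $\holy(x_0)$ vanishes. By hypothesis $\holy(y)$ vanishes on $L$. So does $\holy(y_n)$, because $L$ is $\varphi_*$-invariant. The cylinder therefore remains horizontal.

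By compactness there is $C'$ such that, for all large $n$ and all $\alpha\leq|s|\leq1$, the surface $\Rv_sy_n$ has a horizontal cylinder of circumference at most $C'$. Then $\Rv_{\lambda^ns}y=A^{-n}\Rv_sy_n$ has one of circumference at most $C'\alpha^n$, as required. For real-rel, repeat the argument with $A^{-1}$, $\varphi^{-1}$ and $\holx$.
\end{proof}

As an example, replace the heights $H_1,\dots,H_g$ in the definition of $q$ by arbitrary positive numbers. The resulting surface $y$ has the vertical measured foliation of $q$. This is also that of $x_0$, since imaginary-rel preserves it. The involution $\iota$ is still defined on $y$, so $\holy(y)$ vanishes on the $(+1)$-eigenspace of $\iota_*$ in $V$. That eigenspace has dimension $g$ and is killed by $\holy(x_0)$, so it equals $L$. Theorem \ref{thm: families} thus shows that the imaginary-rel trajectory of $y$ diverges in both directions, whatever the heights are.

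\end{document}
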